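# Critical random walk in random environment on trees: single rays and large jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the logarithms of the ratios of adjacent conductances on a tree are i.i.d. Pemantle and Peres gave transience criteria for the resulting walk when these logarithms have mean zero and finite variance. We study all laws without backward push. For every such law other than the trivial one, and every tree, the walk is transient exactly when some single ray has finite resistance. If the underlying one-dimensional random walk has a persistence exponent $\alpha$, the phase transition on an arbitrary tree $\Gamma$ occurs where $\alpha$ equals a new index $\kappa(\Gamma)$. For $\alpha>1$ the critical growth of a symmetric tree is $n^\gamma$ with $\gamma=(\sqrt\alpha+\sqrt{\alpha-1})^2$, and under a mild tail condition we also find the second-order term. In this range, and for some laws of mean zero, we show that no capacity criterion can be exact.

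*Keywords:* tree, random environment, electrical network, tree-indexed random walk, persistence exponent, heavy tails.

*Subject classification:* 60K37, 60G50, 60K35.

## 1 Introduction

The type of a random walk in random environment (RWRE) on a tree is usually settled by comparing two exponential rates. This paper concerns the critical case in which both rates vanish.

Let $\Gamma$ be an infinite, locally finite tree with root $\rho$, in which every vertex has a child. Write $\sigma'$ for the parent of $\sigma$, $|\sigma|$ for its distance from $\rho$, and $\Gamma_n$ for the $n$th level. Let $X(\sigma)$, $\sigma\ne\rho$, be independent copies of a real random variable $X$, and put
$$S(\sigma)=\sum_{\rho<\tau\le\sigma}X(\tau).$$
The RWRE is the network walk in which the edge $\sigma'\sigma$ has conductance $e^{S(\sigma)}$. It is either a.s. transient or a.s. recurrent. Lyons and Pemantle (1992) proved transience when the Hausdorff dimension $\dim\Gamma$ exceeds the *backward push*
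$$\beta(X)=-\log\min_{0\le\lambda\le1}\mathbf E e^{\lambda X},$$
and recurrence when it is smaller. On trees of subexponential growth this leaves the laws with $\beta(X)=0$. They include all laws of mean zero, all symmetric laws, and all laws whose right tail has no exponential moment, whatever the mean.

Pemantle and Peres (1995), cited below as PP, treated mean zero and finite positive variance. Their main theorem gives transience if $\Gamma$ has positive capacity in gauge $n^{-1/2}$. It gives recurrence if the Hausdorff measure in this gauge is zero, or if
$$\sum n^{-1/2}|\Gamma_n|^{-1}=\infty\quad\text{and}\quad\sum n^{-3/2}\log|\Gamma_n|<\infty. \tag{1.1}$$
They also considered a symmetric stable variable of index $\alpha\in(1,2)$ minus a positive constant, on spherically symmetric trees with $|\Gamma_n|\approx n^\gamma$. They showed that $S$ becomes negative on every ray if $\gamma<\alpha$, and that the RWRE is transient if $\gamma>1+4\alpha$.

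We first remove all moment assumptions from the link between the network and the tree-indexed walk $S$. Whenever $\beta(X)=0$ and $X\not\equiv0$, the RWRE is transient exactly when $S$ can stay nonnegative along a ray (Theorem 2.1).

We then locate the phase transition on every tree, assuming only that the ordinary walk with steps $X$ stays nonnegative for $n$ steps with probability $n^{-\alpha+o(1)}$ (Theorem 2.2). The main theorem of PP concerns $\alpha=1/2$. For spherically symmetric trees with $|\Gamma_n|=n^{\gamma+o(1)}$, the critical value of $\gamma$ is
$$\alpha\quad\text{if }\alpha\le1,\qquad\qquad(\sqrt\alpha+\sqrt{\alpha-1})^2\quad\text{if }\alpha>1. \tag{1.2}$$
This closes the gap in the stable example.

Here is a heuristic for the second formula. Under negative drift, a ray stays nonnegative by making large jumps at times $n_1\ll n_2\ll\cdots$, each large enough to last until the next. There are about $n_j$ chances to make the $j$th jump, each of probability about $n_{j+1}^{-\alpha}$. The jump must be found at level $n_j$, before the tree has grown any further. So one needs
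$$|\Gamma_{n_k}|\prod_{j\le k}n_jn_{j+1}^{-\alpha}\gtrsim1\quad\text{for every }k.$$
With $n_{j+1}=n_j^\lambda$ this reads $\gamma\ge\lambda(\alpha\lambda-1)/(\lambda-1)$, and minimizing over $\lambda$ gives (1.2). This condition is not a series test, and Theorem 2.4 shows that no series test can replace it.

Some related work should be mentioned. Pemantle (1993) studied the critical case with positive backward push, where he also obtained transience from a single ray. Collevecchio, Kious and Sidoravicius (2020) introduced the branching-ruin number, a polynomial analogue of dimension. It decides the type for heavy-tailed i.i.d. conductances (Collevecchio, Huynh and Kious 2019) and for asymptotically symmetric environments (Collevecchio, Nguyen and Thatcher 2026). Here it does so only for $\alpha\le1$. Survival by a chain of large jumps appears, for killed branching random walks on Galton–Watson trees, in Samanta (2026).

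Section 2 states the results. Section 3 contains estimates for ordinary random walk, and Section 4 two general tests for survival on a tree. Section 5 applies them to nonnegative rays. The RWRE is treated in Section 6, and the counterexamples are built in Section 7.

## 2 Statements of results

We use the following terminology.

1. A *ray* is an infinite path $\xi=(\xi_0,\xi_1,\dots)$ from the root, and $\partial\Gamma$ is the set of rays. A ray is *nonnegative* if $S(\xi_n)\ge0$ for all $n$. Its *resistance* is $\sum_{n\ge1}e^{-S(\xi_n)}$. The effective conductance from $\rho$ to infinity is $\mathcal C$.

2. For a probability measure $\mu$ on $\partial\Gamma$, $\mu(\sigma)$ is the mass of the rays through $\sigma$. The last common vertex of two rays, or of the paths to two vertices, is denoted by $\wedge$.

3. The tree has *positive Hausdorff measure in gauge $\phi$* if $\sum_{\sigma\in\Pi}\phi(|\sigma|)$ is bounded away from zero over cutsets $\Pi$. By the max-flow min-cut theorem, this holds exactly when $\mu(\sigma)\le C\phi(|\sigma|)$ for some $\mu$ and $C$. The *branching-ruin number* $\mathrm{br}_r(\Gamma)$ is the supremum of the $a\ge0$ for which this holds with $\phi(n)=n^{-a}$.

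4. $S_n=X_1+\dots+X_n$ is the ordinary random walk with steps distributed as $X$. We put $T=\min\{n:S_n<0\}$ and $p_n=\mathbf P(T>n)$. If $p_n=n^{-\alpha+o(1)}$, then $\alpha$ is the *persistence exponent*.

5. A *schedule* is a sequence $2\le n_1<n_2<\cdots$ of powers of $2$. For $a>0$ and real $b$, the tree satisfies $K(a,b)$ if there is a probability measure $\mu$ such that $\mu$-a.e. ray $\xi$ has a schedule with
$$\sup_k\ \mu(\xi_{n_k})\prod_{j=1}^k\frac{n_{j+1}^{\,a}\,(\log_2n_{j+1})^b}{n_j^{\min(a,1)}}<\infty. \tag{2.1}$$
The schedule may depend on $\xi$. The set of rays having one is analytic, hence measurable. Condition $K(a,0)$ becomes stronger as $a$ grows, and we define
$$\kappa(\Gamma)=\sup\{a:K(a,0)\text{ holds}\},\qquad\sup\emptyset=0.$$

**Theorem 2.1 (proved in Section 6).** *Suppose that $\beta(X)=0$ and $X\not\equiv0$. For every tree the following are equivalent.*

*(a) The RWRE is transient.*

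*(b) With positive probability there is a nonnegative ray.*

*(c) Almost surely $S$ is bounded below on some ray.*

*(d) Almost surely some ray has finite resistance.*

*Moreover, there is a constant $A$, depending only on the law of $X$, with the following property. If $P_A$ is the probability that some nonnegative ray has resistance at most $A$, then*
$$\frac{P_A}{1+A}\le\mathbf E\frac{\mathcal C}{1+\mathcal C}\le AP_A,\qquad \mathbf P(\text{there is a nonnegative ray})\le AP_A. \tag{2.2}$$

**Remarks.**

1. The law $X\equiv0$ must be excluded, since then every ray is nonnegative and has infinite resistance.

2. For mean zero and finite variance, Theorem 2.2 of PP rules out nonnegative rays if the Hausdorff measure in gauge $n^{-1/2}$ is $\sigma$-finite, or if the first series in (1.1) diverges. Each of these conditions therefore implies recurrence. In particular the second condition in (1.1) can be dropped, as PP conjectured.

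3. By (c)$\Rightarrow$(d), an a.s. ray bounded below yields a ray on which $S\to\infty$. This solves the problem posed after Corollary 5.2 of PP, with no moment assumption.

**Theorem 2.2 (proved in Sections 5 and 6).** *Suppose that $p_n=n^{-\alpha+o(1)}$ with $0<\alpha<\infty$, and let $\Gamma$ be any tree.*

*(i) If $\alpha<\kappa(\Gamma)$, the RWRE is transient.*

*(ii) If $\alpha>\kappa(\Gamma)$, the RWRE is recurrent.*

*(iii) Suppose further that $\alpha>1$ and $p_n=n^{-\alpha}(\log n)^{O(1)}$. Then there is a $b$, depending only on the law of $X$, such that $K(\alpha,b)$ implies transience and transience implies $K(\alpha,-b)$.*

**Remark.** The exponent is $1/2$ for all nondegenerate symmetric laws. It is $1-r$ when $\mathbf P(S_n\ge0)\to r\in(0,1)$; see Aurzada and Simon (2015). If $-\infty<\mathbf EX<0$ and $\mathbf P(X>x)=x^{-\alpha+o(1)}$ with $\alpha>1$, the exponent is $\alpha$. The hypothesis of (iii) then holds if $\mathbf P(X>x)=x^{-\alpha}(\log x)^{O(1)}$; see the remark after Lemma 3.3.

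To make these criteria explicit, define for $a>1$
$$\lambda=1+\sqrt{1-1/a},\qquad\gamma=a\lambda^2=(\sqrt a+\sqrt{a-1})^2,\qquad c_*=\frac{\gamma(\log\lambda)^2}{4(\lambda-1)}. \tag{2.3}$$
Let $\phi_c(n)=n^{-\gamma+c/(\log\log n)^2}$ for large $n$.

**Theorem 2.3 (proved in Sections 5 and 6).**

*(i) Let $r=\mathrm{br}_r(\Gamma)$. If $r\le1$ or $r=\infty$, then $\kappa(\Gamma)=r$. Otherwise*
$$\frac{(r+1)^2}{4r}\le\kappa(\Gamma)\le r.$$
*The left side is attained whenever $|\Gamma_n|\le n^{r+o(1)}$. The right side is attained by some spherically symmetric tree.*

*(ii) Assume the hypothesis of Theorem 2.2(iii), and take $a=\alpha$ in (2.3). The RWRE is transient if $\Gamma$ has positive Hausdorff measure in gauge $\phi_c$ for some $c<c_*$. It is recurrent if, for some $c>c_*$, we have $|\Gamma_n|\le1/\phi_c(n)$ for all large $n$.*

Part (i) gives (1.2). Under the hypothesis of (ii), a spherically symmetric tree with $|\Gamma_n|\asymp n^\gamma$ lies on the transient side.

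These results fall short of an exact criterion for every critical law. Theorem 2.2 needs an exponent and does not decide every case with $\alpha=\kappa(\Gamma)$. Its part (iii) leaves a logarithmic factor for each term of the schedule. The next theorem shows that an exact criterion of the familiar kind does not exist.

**Theorem 2.4 (proved in Section 7).** *Suppose that $\beta(X)=0$ and $\inf_n\mathbf P(S_n\ge0)=0$. Then there are no functions $F_n$ with values in $[0,\infty]$ such that, for every spherically symmetric tree with $|\Gamma_n|\to\infty$,*
$$\text{the RWRE is transient}\iff\sum_nF_n(|\Gamma_n|,|\Gamma_{n+1}|)<\infty.$$

**Remarks.**

1. On such trees, positive capacity in any gauge is a test of this form. So is the existence of $\mu$ with $\sum_\sigma\Phi_{|\sigma|}(\mu(\sigma))<\infty$, for any convex functions $\Phi_n\ge0$, because the uniform measure is optimal by Jensen's inequality.

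2. The theorem applies whenever $\alpha>1$, since $\mathbf P(S_n\ge0)\le np_n$. It also applies to some laws of mean zero. An example is any centered $X$ that is bounded below and has $\mathbf P(X>x)\sim1/(x\log^2x)$. For these "unfavorable fair games" (Feller 1945), the weak law with truncation gives $S_n\log n/n\to-1$ in probability.

PP showed that a centered environment of finite variance never destroys the transience of simple random walk. Without the variance assumption this fails badly.

**Proposition 2.5 (proved in Section 7).** *If $\dim\Gamma=0$, there is a law of mean zero for which the RWRE on $\Gamma$ is recurrent.*

By the theorem of Lyons and Pemantle, no such law exists when $\dim\Gamma>0$. For i.i.d. resistances the analogous dichotomy is due to Pemantle and Peres (1996).

## 3 Estimates for one-dimensional random walk

In this section $\mathbf P(X>0)>0$, so that $p_{m+n}\ge p_mp_n>0$. Put
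$$\underline S_n=\min_{0\le i\le n}S_i,\qquad\Lambda_n=p_0+\dots+p_{n-1}.$$
A *ladder epoch* is the time $0$ or a time at which $S$ is strictly below all its earlier values. When $T<\infty$ a.s., let $0=H_0<H_1<\cdots$ be the values of $-S$ at the ladder epochs. Their renewal function $V(x)=\sum_k\mathbf P(H_k\le x)$ is subadditive.

We use the cycle lemma: if finitely many numbers have a nonnegative sum, some cyclic shift of them has all partial sums nonnegative. See Feller (1971, Chapter XII) for these facts.

**Lemma 3.1.** *If $\mathbf Ee^{X/6}>1$, there are $\eta,z>0$ and $l\ge1$ such that $S_i'=S_i-\eta i$ satisfies*
$$\mathbf P(S_1',\dots,S_l'\ge0,\ S_l'\ge z)\ge e^{-z/5}.$$

*Proof.* Choose $\eta$ with $\mathbf Ee^{(X-\eta)/6}>1$. If the assertion failed, the cycle lemma would give $\mathbf P(S_l'\ge z)\le le^{-z/5}$ for all $l$ and all $z>0$. Then $\mathbf Ee^{S_l'/6}\le1+5l$ for all $l$, contrary to the choice of $\eta$. $\square$

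The next lemma gives a way of keeping the walk nonnegative whose cost is incurred at prescribed times.

**Lemma 3.2.** *For every schedule there is a nonnegative martingale $L_n=L_n(X_1,\dots,X_n)$ of mean one, vanishing on $\{T\le n\}$, such that for $k\ge0$*
$$\mathbf EL_{n_{k+1}}^2\le p_{2n_1}^{-2}\prod_{j=1}^k\frac{4\Lambda_{n_j}}{n_j}\cdot\frac{p_{n_{j+1}/4}}{p_{2n_{j+1}}^2}. \tag{3.1}$$

*Proof.* Put $t_0=0$ and choose $t_1,t_2,\dots$ independently, with $t_j$ uniform on the integers in $[n_j,3n_j/2)$. Given $t=(t_j)$, condition the walk to stay at or above $S_{t_j}$ during $[t_j,t_{j+1}]$, independently for each $j\ge0$. Average over $t$, and let $L_n$ be the density of the first $n$ steps of the resulting process with respect to $\mathbf P$.

Let $E(t)$ be the event that $S_i\ge S_{t_j}$ whenever $1\le j\le k$ and $t_j\le i\le n_{j+1}$. Given $t$, the density at time $n_{k+1}$ is at most
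$$\mathbf 1_{E(t)}\prod_{j=1}^{k+1}p_{2n_j}^{-1}.$$
Let $t'$ be an independent copy of $t$. On $E(t)\cap E(t')$, the walk stays at or above its starting value on each interval $[\min(t_j,t_j'),\max(t_j,t_j')]$ and on each interval $[\max(t_j,t_j'),n_{j+1}]$. These intervals use disjoint sets of steps, and the second has length at least $n_{j+1}/4$. Hence, given $t$ and $t'$,
$$\mathbf P(E(t)\cap E(t'))\le\prod_{j=1}^kp_{|t_j-t_j'|}\,p_{n_{j+1}/4}.$$
The average of $p_{|t_j-t_j'|}$ is at most $4\Lambda_{n_j}/n_j$, which gives (3.1). $\square$

Next comes a form of the principle of one large jump. Let $x_d$ be a median of $-\underline S_d$. For integers $s\ge1$ put
$$d(s)=\lceil2^s/s^8\rceil,\qquad y_s=x_{d(s)},\qquad B_s=\{T>2^s,\ X_i<y_s\text{ for all }i\le2^s\}.$$

**Lemma 3.3.** *If $\mathbf ET<\infty$, then $y_s\to\infty$, and for large $s$*
$$\mathbf P(X\ge y_s)\le2p_{d(s)},\qquad\mathbf P(B_s)\le2^{-s^3}.$$

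*Proof.* Since $\mathbf ET<\infty$, the walk drifts to $-\infty$. Thus $y_s\to\infty$ and $\sup_nS_n<\infty$ a.s. Write $d=d(s)$, $y=y_s$ and $k=s^3+1$. After a first step of size at least $y$, the walk stays nonnegative for $d$ more steps with probability at least $1/2$. This gives the first bound.

Take $s$ so large that $\mathbf P(\sup_nS_n\ge y)\le1/2$. Stop the walk each time it has risen by at least $y$ since the previous stop. While all steps are smaller than $y$, each such rise is smaller than $2y$, so reaching $2ky$ takes at least $k$ rises. The part of $B_s$ on which $2ky$ is reached by time $2^s$ therefore has probability at most $2^{-k}$.

Since $H_d\ge-\underline S_d$, a group of $d$ consecutive ladder steps descends by at least $y$ with probability at least $1/2$. Such a group has mean duration $d\,\mathbf ET$. By Wald's identity, the walk started in $[0,2ky)$ becomes negative in mean time at most $4kd\,\mathbf ET$. So it survives $D=\lceil8kd\,\mathbf ET\rceil$ steps with probability at most $1/2$.

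For large $s$ we have $kD\le2^s$. By the Markov property, the rest of $B_s$ also has probability at most $2^{-k}$. $\square$

**Remark.** The lemma gives
$$\tfrac12\mathbf P(X\ge y_s)\le p_{d(s)},\qquad p_{2^s}\le\mathbf ET\cdot\mathbf P(X\ge y_s)+2^{-s^3}.$$
If $-\infty<\mathbf EX<0$, then $\mathbf ET<\infty$ and $x_d\sim|\mathbf EX|d$. This justifies the remark after Theorem 2.2. Precise asymptotics for regular tails are in Denisov and Shneer (2013).

The last lemma is used only for Theorem 2.4. The argument for (iv) is in the style of the lower limit theorems of Rudin (1973) and Denisov, Foss and Korshunov (2008).

**Lemma 3.4.** *Suppose that $T<\infty$ a.s.*

*(i) For each $z\ge0$ there is $c_z>0$ with $c_z\mathbf P(\underline S_n\ge-z)\le p_n$ for all $n$.*

*(ii) $\mathbf P(S_n\ge0)\ge\frac14(np_n/\Lambda_n)^2$.*

*(iii) $\mathbf P(\underline S_N<-x)\le4N/(\Lambda_NV(x))$ for $x>0$.*

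*(iv) If $\beta(X)=0$, then for fixed $x\ge0$ and $m\ge0$ there are infinitely many $n$ with $\mathbf P(\underline S_{n-m}\ge-x)\le3V(x)p_n$.*

*Proof.* (i) Take $c_z=\mathbf P(T>l,\ S_l\ge z)$, with $l$ such that this is positive.

(ii) Let $Y$ count the cyclic shifts of $(X_1,\dots,X_n)$ whose partial sums are all nonnegative. Then $\mathbf EY=np_n$. Two shifts at distance $k$ both count with probability at most $p_kp_{n-k}$. Therefore
$$\mathbf EY^2\le n\sum_{k<n}p_kp_{n-k}\le2n\Lambda_np_{\lceil n/2\rceil}\le4\Lambda_n^2.$$
Since $Y>0$ implies $S_n\ge0$, the Cauchy–Schwarz inequality gives (ii).

(iii) Let $\hat p_k$ be the probability that $k$ is a ladder epoch. Decomposing at the last ladder epoch gives $\sum_{k\le n}\hat p_kp_{n-k}=1$. Summing over $n<2N$ yields $\sum_{k<N}\hat p_k\le2N/\Lambda_N$. Wald's identity, applied twice, gives
$$x\,\mathbf P(\underline S_N<-x)\le\mathbf E\min(H_1,x)\sum_{k<N}\hat p_k,\qquad V(x)\,\mathbf E\min(H_1,x)\le2x.$$
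These three inequalities imply (iii).

(iv) Put $v=V(x)$. Let $g_k$ be the probability that $k-m$ is a ladder epoch with $S_{k-m}\ge-x$, so that $\sum_kg_k=v$. Let $q_n=\sum_{k\le n}g_kp_{n-k}$. For $n\ge m$ we have $q_n=\mathbf P(\underline S_{n-m}\ge-x)$.

Suppose that $q_n>3vp_n$ for all $n\ge n_0$. Then $v\Lambda_N\ge3v(\Lambda_N-n_0)$ for all $N$, so $\sum p_n<\infty$. On the other hand $\sum e^{\epsilon n}p_n=\infty$ for every $\epsilon>0$. Indeed $np_n\ge\mathbf P(S_n\ge0)$, and by Chernoff's (1952) theorem
$$\mathbf P(S_n\ge0)^{1/n}\to\inf_{\lambda\ge0}\mathbf Ee^{\lambda X}=1.$$

For $n\ge m$ we have $\sum_{k>n}g_k\le vq_n\le vp_n/(c_xp_m)$, by (i). So $\sum_{k>n}g_k\le Dp_n$ for some $D$ and all $n$. Put $W_n=e^{\epsilon\min(n,R)}$ and $M=\sum W_np_n$. For small $\epsilon$, continuity allows us to choose the real number $R$ so that $(e^\epsilon-1)DM=v$. Summation by parts then gives $\sum W_kg_k\le2v$. Since $W_{k+n}\le W_kW_n$,
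$$2vM\ge\sum W_nq_n\ge3v(M-n_0e^{\epsilon n_0}).$$
This is impossible, because $M\to\infty$ as $\epsilon\to0$. $\square$

## 4 Two tests for survival on trees

The first test is the second moment method of Lyons (1992), arranged so that each ray may use its own weight.

**Lemma 4.1.** *Let $\mu$ be a probability measure on $\partial\Gamma$. Suppose that for $\mu$-a.e. $\xi$ there are a schedule and a nonnegative mean-one martingale $L_n$, vanishing on $\{T\le n\}$, such that*
$$\mathbf EL_{n_1}^2+\sum_{k\ge1}\mu(\xi_{n_k})\,\mathbf EL_{n_{k+1}}^2<\infty. \tag{4.1}$$
*Then there is a nonnegative ray with positive probability.*

*Proof.* For some $D$, the set $F$ of rays for which (4.1) can be made at most $D$ has outer measure $f>0$. Fix $N$. For each $\sigma\in\Gamma_N$ lying on a ray of $F$, choose one such ray, and let $L^\sigma$ be its martingale evaluated on the increments along the path to $\sigma$. Summing over these $\sigma$, put $Y=\sum\mu(\sigma)L_N^\sigma$. Then $\mathbf EY\ge f$.

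If $|\sigma\wedge\tau|=n$, then
$$\mathbf E[L_N^\sigma L_N^\tau]=\mathbf E[L_n^\sigma L_n^\tau]\le\tfrac12\mathbf E(L_n^\sigma)^2+\tfrac12\mathbf E(L_n^\tau)^2.$$
By symmetry,
$$\mathbf EY^2\le\sum_\sigma\mu(\sigma)\sum_\tau\mu(\tau)\,\mathbf E\big(L^\sigma_{|\sigma\wedge\tau|}\big)^2.$$
Group the inner sum according to the interval $[n_k,n_{k+1})$ of the schedule of $\sigma$ that contains $|\sigma\wedge\tau|$. As $\mathbf EL_n^2$ is nondecreasing, the inner sum is at most $D$. Thus $\mathbf P(Y>0)\ge f^2/D$ for every $N$, and König's lemma finishes the proof. $\square$

The second test is a mass distribution argument. It says that a surviving ray can witness unlikely events only where it has small mass.

**Lemma 4.2.** *Suppose that a nonnegative ray exists with positive probability. Condition on this event, let $\xi$ be the leftmost such ray for a fixed ordering of children, and let $\mu$ be its law.*

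*(i) $\mu(\sigma)\le Cp_{|\sigma|}$ for all $\sigma$.*

*(ii) For $c$ in a countable set, let $E_c$ be an event determined by $X_1,\dots,X_{n(c)}$, with $\mathbf P(E_c)\le\pi_c$. Let $w_c>0$ be summable. Then almost surely*
$$\mu(\xi_{n(c)})\le\pi_c/w_c$$
*for all but finitely many of those $c$ for which the increments along $\xi$ lie in $E_c$.*

*Proof.* Part (i) is immediate. At most $w_c/\pi_c$ vertices of level $n(c)$ have mass greater than $\pi_c/w_c$. Before conditioning, the probability that the path to one of them lies in $E_c$ is therefore at most $w_c$. Apply the Borel–Cantelli lemma. $\square$

## 5 Nonnegative rays for tree-indexed random walks

Say that $\Gamma$ *percolates* if it has a nonnegative ray with positive probability.

**Proposition 5.1.** *Suppose that $p_n\le n^{-a}(\log n)^B$ for large $n$, where $a>1$ and $B\ge0$. If $\Gamma$ percolates, then $K(a,-b)$ holds with $b=8a+B+4$.*

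*Proof.* We have $\mathbf ET<\infty$. For integers $0\le r<s$, let $J(r,s)$ be the event that $X_i\ge y_{s-1}$ for some $i\in(2^{r-1},2^r]$. By Lemma 3.3 there is an $s_0$ such that for $s>s_0$
$$\mathbf P(J(r,s))\le2^{r-as}s^{8a+B+1},\qquad\mathbf P(B_s)\le2^{-a(s+1)^2}. \tag{5.1}$$
Call $(r,s)$ a *link* if $J(r,s)$ occurs, or if $r=s-1$ and $B_r$ occurs.

Consider any trajectory that never becomes negative. Each $s>s_0$ is the end of a link: if $B_{s-1}$ fails, one of the first $2^{s-1}$ steps is at least $y_{s-1}$. Each $r$ is the start of only finitely many links, because $y_s\to\infty$. By König's lemma there is an infinite sequence $s_1<s_2<\cdots$, with $s_1>s_0$, in which every pair $(s_j,s_{j+1})$ is a link.

For a finite sequence $c=(s_1,\dots,s_{k+1})$ with $s_0<s_1<\dots<s_{k+1}$, let $E_c$ be the event that its $k$ consecutive pairs are links. This event is determined by the first $n(c)=2^{s_k}$ steps.

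On $E_c$, let $i$ be the last index at which $J(s_i,s_{i+1})$ fails, with $i=0$ if there is none. If $i\ge1$, then $s_{i+1}=s_i+1$ and $B_{s_i}$ occurs, and by (5.1)
$$\mathbf P(B_{s_i})\le\prod_{j\le i}2^{-as_{j+1}}.$$
The events $B_{s_i}$ and $J(s_j,s_{j+1})$, $j>i$, depend on disjoint sets of steps. Summing over the $k+1\le s_{k+1}$ values of $i$ gives
$$\mathbf P(E_c)\le\pi_c:=\prod_{j=1}^k2^{s_j-as_{j+1}}s_{j+1}^{8a+B+2}.$$

The weights $w_c=\prod_{j\le k+1}s_j^{-2}$ have total at most $\prod_s(1+s^{-2})<\infty$. Apply Lemma 4.2(ii) to an infinite sequence of links along the leftmost nonnegative ray. Almost surely, for all large $k$,
$$\mu(\xi_{2^{s_k}})\le s_1^2\prod_{j=1}^k2^{s_j-as_{j+1}}s_{j+1}^{\,b}.$$
This is $K(a,-b)$, with $n_k=2^{s_k}$. $\square$

We will use the following consequence of (2.1). If $K(a,0)$ holds, then by considering $n_k\le n<n_{k+1}$ we get
$$\mu(\xi_n)\le C(\xi)n^{-a}\quad\text{for all }n\ge1,\text{ for }\mu\text{-a.e. }\xi. \tag{5.2}$$

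**Proposition 5.2.** *Theorem 2.2 holds with transience replaced by percolation and recurrence by its absence.*

*Proof.* (i) Suppose first that $\alpha\ge1$, and choose $a>\alpha$ such that $K(a,0)$ holds. Here $\Lambda_n=n^{o(1)}$, so the $j$th factor in (3.1) is at most $n_{j+1}^{\alpha+o(1)}/n_j$. By (2.1), the $k$th term of (4.1) is at most
$$C(\xi)\prod_{j\le k}n_{j+1}^{\alpha-a+o(1)}.$$
This is summable, so Lemma 4.1 applies.

If $\alpha<1$, choose $a\in(\alpha,1)$ such that $K(a,0)$ holds, and choose $\nu\in(1,a/\alpha)$. Use instead the schedule $\log_2n_j=\lceil D\nu^j\rceil$, with $D$ large. Now $\Lambda_n=n^{1-\alpha+o(1)}$, and (3.1) telescopes to $n_{k+1}^{\alpha+o(1)}=n_k^{\nu\alpha+o(1)}$. By (5.2), the series (4.1) again converges.

(ii) Suppose that $\Gamma$ percolates. If $\alpha\le1$, Lemma 4.2(i) and the schedule $n_k=2^k$ give $K(a,0)$ for all $a<\alpha$. If $\alpha>1$, Proposition 5.1 applies to every $a\in(1,\alpha)$, and $K(a,-b)$ implies $K(a',0)$ for $1\le a'<a$. In both cases $\kappa(\Gamma)\ge\alpha$.

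(iii) Let $(\log n)^{-B}\le n^\alpha p_n\le(\log n)^B$ for large $n$. Necessity is Proposition 5.1. For sufficiency, the $j$th factor in (3.1) is at most $Cn_{j+1}^\alpha(\log_2n_{j+1})^{3B}/n_j$. Since $\log_2n_j\ge j$, condition $K(\alpha,3B+1)$ bounds the $k$th term of (4.1) by $C(\xi)C^k/k!$. $\square$

It remains to decide which trees satisfy (2.1). The answer comes from a discrete version of Kneser's oscillation test.

**Lemma 5.3.** *Let $a>1$ and $b\in\mathbf R$, and use the notation (2.3).*

*(i) If $c<c_*$ and $\Gamma$ has positive Hausdorff measure in gauge $\phi_c$, then $K(a,b)$ holds.*

*(ii) If $c>c_*$ and $|\Gamma_n|\le1/\phi_c(n)$ for large $n$, then $K(a,b)$ fails.*

*Proof.* For a schedule put $s_k=\log_2n_k$ and $Y_k=s_1+\dots+s_k$. Using $1+\gamma=2a\lambda$ and $\gamma=a\lambda^2$, define
$$\Delta_k=as_{k+1}+(a-1)Y_k-\gamma s_k=a\big(Y_{k+1}-2\lambda Y_k+\lambda^2Y_{k-1}\big).$$
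The binary logarithm of $\phi_c(n_k)$ times the product in (2.1) equals
$$\Delta_k+(c+o(1))\frac{s_k}{\log^2s_k}+O\Big(\sum_{j\le k+1}\log s_j\Big). \tag{5.3}$$

(i) Choose $\mu$ with $\mu(\sigma)\le C\phi_c(|\sigma|)$. Choose the schedule so that $Y_k=\lambda^i\sqrt i+O(1)$, where $i=k+k_0$ and $k_0$ is large. Then $s_k\sim(1-1/\lambda)Y_k$ and $\log s_k\sim k\log\lambda$. Hence
$$\Delta_k\sim-\frac{a\lambda Y_k}{4k^2}\sim-\frac{c_*s_k}{\log^2s_k}.$$
The last term of (5.3) is $O(k^2)$, so (5.3) tends to $-\infty$.

(ii) For any $\mu$, the Borel–Cantelli lemma shows that $\mu$-a.e. ray has $\mu(\xi_{2^s})\ge s^{-2}/|\Gamma_{2^s}|$ for large $s$. So if $K(a,b)$ holds, there is a schedule with
$$\Delta_k\le-(c+o(1))\frac{s_k}{\log^2s_k}+O\Big(\sum_{j\le k+1}\log s_j\Big).$$
The last term is $o(Y_{k+1})$, while $\Delta_k+\gamma s_k\ge(a-1)Y_{k+1}$. Hence $Y_{k+1}=O(s_k)$. It follows that $Y_k$ grows at least geometrically and that the last term is $O(\log^2s_k)$. Fixing $c'\in(c_*,c)$, we have $\Delta_k\le-c's_k/\log^2s_k$ for large $k$.

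Write $Y_k=\lambda(1+u_k)Y_{k-1}$, so that $u_k>1/\lambda-1$. Dividing the last inequality by $a\lambda Y_k$ gives
$$u_{k+1}\le\frac{u_k}{1+u_k}-\epsilon_k,\qquad\epsilon_k=\frac{c's_k}{a\lambda Y_k\log^2s_k}. \tag{5.4}$$
Thus $u_k$ eventually decreases strictly. Its limit $u$ satisfies $u\le u/(1+u)$, so $u=0$.

Consequently $u_k>0$ for large $k$, and $k^2\epsilon_k\to c'/(4c_*)$. Also $1/u_{k+1}\ge1/u_k+1$, so $z_k=ku_k$ is bounded. Now (5.4) yields
$$z_{k+1}-z_k\le\frac{z_k-z_k^2-c'/(4c_*)+o(1)}{k}.$$
Since $z-z^2\le1/4<c'/(4c_*)$, this forces $z_k\to-\infty$, a contradiction. $\square$

*Proof of Theorem 2.3(i).* If $K(a,0)$ holds, restrict $\mu$ to a set of positive measure on which the constant in (5.2) is bounded. This shows that $r\ge a$, so $\kappa\le r$. If $a\le1$ and $a<r$, the schedule $n_k=2^k$ gives $K(a,0)$.

For $a>1$, Lemma 5.3 shows that $K(a,0)$ holds if $\gamma<r$, and that it fails if $\gamma>r$ and $|\Gamma_n|\le n^{r+o(1)}$. The equation $\gamma=r$ is equivalent to $a=(r+1)^2/(4r)$.

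Finally, take the spherically symmetric tree with $|\Gamma_n|=2^{\lceil r(k+1)!\rceil}$ for $2^{k!}\le n<2^{(k+1)!}$. Its branching-ruin number is $r$. The uniform measure and the schedule $n_k=2^{k!}$ give $K(a,0)$ for every $a<r$. $\square$

## 6 Critical RWRE: proofs

*Proof of Theorem 2.1.* The proof has five steps. The first bounds the conductance by the survival probability of a percolation that tolerates new minima of $S$. The others compare this percolation with a single ray of bounded resistance.

**Step 1: A dominating percolation.** Put $\underline S(\sigma)=\min_{\rho\le\tau\le\sigma}S(\tau)$. Given the environment, retain the edges independently, the edge $\sigma'\sigma$ with probability $e^{\underline S(\sigma)-\underline S(\sigma')}$. Let $P_*$ be the annealed probability that some ray is retained.

By the second moment bound for independent percolation (Lyons 1992), the conditional probability of this event is, for any $\mu$, at least the reciprocal of
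$$\iint e^{-\underline S(\xi\wedge\zeta)}\,d\mu(\xi)\,d\mu(\zeta)\le1+\sum_{\sigma\ne\rho}e^{-S(\sigma)}\mu(\sigma)^2.$$
By Thomson's principle the infimum of the right side is $1+1/\mathcal C$. Hence $\mathbf E[\mathcal C/(1+\mathcal C)]\le P_*$. A nonnegative ray is always retained, and a ray on which $S$ is bounded below is retained with positive probability.

It therefore suffices to find $A$ with
$$P_*\le AP_A. \tag{6.1}$$
Indeed, (2.2) then follows, its first inequality being Rayleigh monotonicity. Each of (a), (b) and (c) gives $P_*>0$, hence $P_A>0$. This gives (b), and also (d) by Kolmogorov's zero-one law. Clearly (d) implies (a) and (c).

If $\mathbf Ee^{-X/2}\le1$, then $\mathbf EX>0$, possibly infinite. A fixed ray is then nonnegative with finite resistance with positive probability, and (6.1) is trivial. So assume that $\mathbf Ee^{-X/2}>1$, and choose $B>0$ with
$$e_B:=\mathbf E[e^{-X/2};\,X\ge-B]>1.$$
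Our hypotheses give $\mathbf Ee^{X/6}\ge(\mathbf Ee^{X/12})^2\ge1$, and equality throughout would force $X\equiv0$. So Lemma 3.1 supplies $\eta,z,l$. Fix
$$\delta=e^{-B}/4,\qquad\epsilon\in(0,\eta]\ \text{ with }\ (\delta-\epsilon)e_B\ge\delta,\qquad C_0=e^{z/5}.$$

**Step 2: The height needed by one ray.** Consider finite trees whose leaves all lie at the same level. They are built from a single vertex by two operations. One adds a *stem*, that is, an edge below the root; we mark its effect by a superscript $\circ$. The other *glues* two trees of equal height at their roots.

Put $\Theta_x(t)=(\log(e^t+\epsilon)-x)^+$. Attach to each tree a variable $Z\ge0$ by the rules
$$Z=0\ \text{ for one vertex},\qquad Z^\circ=\Theta_X(Z),\qquad Z=\min(Z_1,Z_2)\ \text{ under gluing},$$
where $X$ is the increment on the stem. Following the minima from the root, we find a path to a leaf such that for every $i$
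$$e^Z\ge e^{-S(\xi_i)}+\epsilon\sum_{k=1}^ie^{-S(\xi_k)}.$$
So if $Z=0$, this path is nonnegative and has resistance at most $1/\epsilon$.

We claim that $Z^\circ$ stochastically dominates $Z$. This is clear for one vertex. It survives adding a stem, because $\Theta_x$ is nondecreasing. Under gluing, both functions $x\mapsto\mathbf P(\Theta_x(Z_i)>y)$ are nonincreasing. Chebyshev's correlation inequality then gives
$$\mathbf P(Z^\circ>y)\ge\mathbf P(Z_1^\circ>y)\,\mathbf P(Z_2^\circ>y)\ge\mathbf P(Z>y),$$
which proves the claim.

Let $w(y)=\mathbf P(Z\le y)$. Since $\Theta_x(t)\le(t+\eta-x)^+$ for $t\ge0$, the claim implies $w(y)\ge\mathbf Ew(y+X-\eta)$ for $y\ge0$. Iterating $l$ times and using Lemma 3.1, we get $w(y)\ge e^{-z/5}w(y+z)$. Hence, for every finite tree,
$$w(y+t)\le C_0e^{t/5}w(y),\qquad y,t\ge0. \tag{6.2}$$

**Step 3: Adding a stem.** Let $\mathcal E$ be exponential with mean one, and define
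$$f(y)=\mathbf Ee^{-(Z-y)^+/2}=\mathbf Ew(y+2\mathcal E)\quad(y\in\mathbf R),\qquad g(y)=f(y)-\delta e^{-y/2}f(0)\quad(y\ge0).$$
On $[0,\infty)$ we have $w\le f$ and $f/2\le g\le f$. For $y\le0$ we have $f(y)=e^{y/2}f(0)$. For functions $h$ on $[0,\infty)$ put
$$Uh(y)=\mathbf E\big[e^{-(y+X)^-}h((y+X)^+)\big].$$
We show that
$$Ug\le g^\circ. \tag{6.3}$$

Let $\tilde Z=\log(e^Z+\epsilon)$, so that $Z\le\tilde Z\le Z+\epsilon e^{-Z}$. For real $x$, the difference $e^{-(Z-x)^+/2}-e^{-(\tilde Z-x)^+/2}$ vanishes unless $Z>x-\epsilon$. It is therefore at most
$$e^{(x-Z)/2}\cdot\frac\epsilon2\min(1,e^{\epsilon-x})\le\epsilon e^{-Z/2}e^{-|x|/2}.$$
For $y\ge0$ we have $f^\circ(y)=\mathbf Ee^{-(\tilde Z-y-X)^+/2}$, and so
$$f^\circ(y)\ge\mathbf E\big[f(y+X)-\epsilon f(0)e^{-|y+X|/2}\big].$$
Step 2 gives $f^\circ(0)\le f(0)$. Combining these facts,
$$g^\circ(y)-Ug(y)\ge f(0)\big[\mathbf E\psi(y+X)-\delta e^{-y/2}\big],$$
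where
$$\psi(x)=\begin{cases}(\delta-\epsilon)e^{-x/2},&x\ge0,\\(1-\epsilon)e^{x/2}-(1-\delta)e^x,&x<0.\end{cases}$$

The function $\psi$ is nonnegative. For $-B\le x<0$ put $t=e^{x/2}$, so that $t^2\ge4\delta$. Then
$$\psi(x)-(\delta-\epsilon)e^{-x/2}=\frac{1-t}t\big[(1-\delta)t^2-(\delta-\epsilon)(1+t)\big]\ge0.$$
Hence $\mathbf E\psi(y+X)\ge(\delta-\epsilon)e_Be^{-y/2}\ge\delta e^{-y/2}$. This proves (6.3).

**Step 4: Gluing.** Here $w=w_1+w_2-w_1w_2$, so in particular $f(0)\le f_1(0)+f_2(0)$. By (6.2) and $\mathbf Ee^{4\mathcal E/5}=5$,
$$g\ge g_1+g_2-5C_0^2w_1w_2\ge g_1+g_2-20C_0^2g_1g_2.$$
Put $D=40C_0^2$, $G=Dg$ and $G_i=Dg_i$. Then $G\ge G_1+G_2-G_1G_2/2$. Also $G\ge G_i/2$, since $f\ge f_i$. We deduce that
$$\min(1,G)\ge1-\prod_{i=1,2}\big(1-\min(1,G_i)\big). \tag{6.4}$$
If some $G_i\ge2$, the left side is $1$. Otherwise use that $x_1+x_2-x_1x_2/2$ is nondecreasing in each variable on $[0,2]^2$.

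**Step 5: Comparison.** In the percolation of Step 1, the height $S-\underline S$ moves along an edge from $y$ to $(y+X)^+$, and that edge is retained with probability $e^{-(y+X)^-}$. Let $v(y)$ be the probability that the root of a finite tree, given height $y$, is connected to a leaf. Then $v=1$ for one vertex, $v^\circ=Uv$, and $1-v=(1-v_1)(1-v_2)$ under gluing.

For one vertex $g\ge1/2$. By (6.3), (6.4) and induction, $v\le\min(1,Dg)$ for every finite tree. Using (6.2) once more,
$$v(0)\le Df(0)\le2DC_0\,\mathbf P(Z=0).$$
Apply this to the first $N$ levels of $\Gamma$ and let $N\to\infty$. Step 2 and König's lemma give (6.1) with $A=\max(1/\epsilon,2DC_0)$. $\square$

*Proof of Theorems 2.2 and 2.3(ii).* If $\mathbf Ee^{\lambda X}<1$ for some $\lambda>0$, then $p_n$ decays exponentially. So a law with a positive, finite persistence exponent has $\beta(X)=0$ and is not identically zero. By Theorem 2.1, transience is equivalent to percolation. Theorem 2.2 now follows from Proposition 5.2. Theorem 2.3(ii) follows from Theorem 2.2(iii) and Lemma 5.3. $\square$

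## 7 Series tests and fair environments

*Proof of Theorem 2.4.* We build spherically symmetric trees $\Gamma^0,\Gamma^1,\Gamma^2$ with two properties:

- The trees $\Gamma^1$ and $\Gamma^2$ percolate, and $\Gamma^0$ does not.
- For every $n$, the pair $(|\Gamma^0_n|,|\Gamma^0_{n+1}|)$ equals the corresponding pair for $\Gamma^1$ or for $\Gamma^2$.

Any series of the stated form that converges for $\Gamma^1$ and $\Gamma^2$ then converges for $\Gamma^0$. By Theorem 2.1, this proves the theorem.

The hypotheses imply $\mathbf P(X>0)>0$ and $T<\infty$ a.s. By Lemma 3.4(ii), $\inf_NNp_N/\Lambda_N=0$. Below, $C$ depends only on the law of $X$.

At the start of stage $j\ge1$, all three trees have been built to some level $h$, where each has $D$ vertices. Choose $z\ge0$ with $D\,\mathbf P(S_h>z)\le1/j$. Then choose $N$ for which $\theta=Np_N/\Lambda_N$ is small; how small is specified at the end.

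Let $m\ge1$ be the first index with $p_m\le p_N/\sqrt\theta$, and let $x\ge1$ be the first integer with $V(x)\ge8N/\Lambda_N$. From $p_m\ge p_1p_{m-1}$, subadditivity of $V$ and Lemma 3.4(iii), we get
$$p_N\le C\sqrt\theta\,p_m,\qquad p_mV(x)\le C\sqrt\theta,\qquad\mathbf P(\underline S_N\ge-x)\ge\tfrac12. \tag{7.1}$$
Put $b_1=\lceil j/p_m\rceil$. By Lemma 3.4(iv), choose $n\ge m+2$ with
$$b_1p_n\le p_1,\qquad\mathbf P(\underline S_{n-m}\ge-x)\le3V(x)p_n.$$
Put $b_2=b_1\lceil j/(b_1p_n)\rceil$ and $b_3=b_2\lceil j/p_n\rceil$. Then $b_1p_m$ and $b_2p_n$ both lie in $[j,2j]$.

The size of level $h+k$ is $D$ times the entry in this table.

| | $1\le k\le m$ | $k=m+1$ | $m+2\le k\le n$ | $k=n+1$ |
|---|---|---|---|---|
| $\Gamma^0$ | $b_1$ | $b_2$ | $b_2$ | $b_3$ |
| $\Gamma^1$ | $b_1$ | $b_2$ | $b_3$ | $b_3$ |
| $\Gamma^2$ | $b_2$ | $b_2$ | $b_2$ | $b_3$ |

The next stage starts at level $h+n+1$. The second property is visible in the table.

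In $\Gamma^1$ and $\Gamma^2$, a stage is crossed by passing through at most three bundles of disjoint paths. Each bundle consists of at least $j/p_l$ paths of some length $l$. With probability at least $1-e^{-j}$, one of these paths stays at or above its starting value. Since $\prod_j(1-e^{-j})^3>0$, both trees percolate.

In $\Gamma^0$, take a vertex of level $h$ with $S\le z$. Split its continuations according to whether their height at level $h+m$ exceeds $x$. By (7.1) and Lemma 3.4(i), the probability that one of them stays nonnegative to level $h+n$ is at most
$$2b_1\mathbf P(\underline S_{m+N}\ge-z)+b_2\mathbf P(\underline S_m\ge-z)\,\mathbf P(\underline S_{n-m}\ge-x)\le\frac{2b_1p_N+3b_2p_np_mV(x)}{c_z}\le\frac{Cj\sqrt\theta}{c_z}.$$
Choose $\theta$ so that this is at most $1/(jD)$. Then $\Gamma^0$ has a nonnegative ray with probability at most $2/j$. This holds for every $j$, so $\Gamma^0$ does not percolate. $\square$

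*Proof of Proposition 2.5.* For a sequence $1\le a_1<a_2<\cdots$, let $X=a_k-1$ with probability $2^{-k}/a_k$ for each $k\ge1$, and let $X=-1$ otherwise. Then $\mathbf EX=0$. We choose the $a_k$ inductively.

Let $X^{(k)}$ be obtained from $X$ by replacing the values $a_i-1$, $i>k$, by $-1$. Its law depends only on $a_1,\dots,a_k$. It is bounded and has negative mean, so a sum of $n$ copies is nonnegative with probability at most $e^{-\epsilon_kn}$, for some $\epsilon_k>0$.

Since $\dim\Gamma=0$, there is a finite cutset $\Pi$ with $\sum_{\sigma\in\Pi}e^{-\epsilon_k|\sigma|}\le1/k$. Let $N_k$ count the vertices on the paths from $\rho$ to $\Pi$, and take $a_{k+1}\ge kN_k$. With probability at least $1-1/k$, $X$ and $X^{(k)}$ agree at all these vertices.

A nonnegative ray therefore exists with probability at most $2/k$, for every $k$. By Theorem 2.1 the RWRE is recurrent. $\square$
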